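\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wt}{\widetilde}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathscr T}

\begin{document}

\title{On homogeneous subspaces of products of $F$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC~2020}: Primary 54G05, 54D80, 54B10;
Secondary 03E05, 54D35}

\begin{abstract}
Let $Y$ be an extremally disconnected space. Reznichenko proved under
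$\CH$ that compact subsets of homogeneous subspaces of $Y^n$ are finite,
and that compact subsets of homogeneous subspaces of $Y^\omega$ are
metrizable. Without $\CH$, the first assertion was established only for
$n\le3$. We prove both assertions in $\ZFC$. More generally, we show in
$\ZFC$ that if a subspace of a product of fewer than $\cc$ $F$-spaces has
a homogeneous power, then it contains no copy of $\beta\omega$, and all
projections of its compact subsets are finite. The bound $\cc$ on the
number of factors is exact.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Most proofs that $\beta\omega$ and its relatives are not homogeneous rest
on one observation: a point of such a space keeps a record of the
ultrafilters along which it can be approached. We begin with a short
account of what this observation has given so far. All spaces are
Tychonoff, and the terminology is explained in Section~\ref{sec: def}.

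W.~Rudin \cite{Rudin} showed under $\CH$ that
$\omega^*=\beta\omega\setminus\omega$ is not homogeneous, and Frol{\'\i}k
\cite{Frolik sums} removed $\CH$ by counting types of sums of
ultrafilters. Frol{\'\i}k \cite{Frolik hom,Frolik fix} went on to prove
that no infinite compact extremally disconnected space is homogeneous.
Combined with Kunen's Rudin--Keisler incomparable ultrafilters
\cite{Kunen 1972}, his method shows that all compact subsets of a
homogeneous subspace of an $F$-space are finite (cf.~\cite{CN}, \S\,16).
For extremally disconnected groups this had been found by Arhangel'skii
\cite{Arh}. Products are harder to treat, since a sequence in a product can
be discrete while none of its projections is. Van Douwen \cite{vD} proved
that no power of $\beta\omega$ or of $\omega^*$ is homogeneous, and Kunen
\cite{Kunen 1990}, using weak $P$-points, that no product of infinite
compact $F$-spaces is homogeneous. These two theorems concern whole
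products. Subspaces were taken up by Reznichenko \cite{Rez}. For an
extremally disconnected $Y$, he proved in $\ZFC$ that compact subsets of
homogeneous subspaces of $Y^3$ are finite, and that a homogeneous subspace
of $Y^n$ which is itself compact is finite.

More is known under additional hypotheses. Assuming $\CH$, Reznichenko
\cite{Rez} proved the following for every extremally disconnected $Y$:
\begin{enumerate}
\item[(A)] if $n<\omega$, then all compact subsets of a homogeneous
subspace of $Y^n$ are finite;
\item[(B)] all compact subsets of a homogeneous subspace of $Y^\omega$ are
metrizable.
\end{enumerate}
Groznova and Sipacheva \cite{GS} studied related questions for classes
wider than that of $F$-spaces, by means of discrete ultrafilters.
Ultrafilters of this kind, which include the selective ones, make every
projection of a sequence discrete on a large set. However, by a theorem of
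Shelah \cite{Shelah nwd}, their existence is not provable in $\ZFC$.

The problem left by \cite{Rez} is whether (A) and (B) are theorems of
$\ZFC$. To our knowledge it has stayed open, for (A) already when $n=4$. We
show that both are. Statement (A) follows from
Theorem~\ref{t: first main}, which needs much less than compactness.
Statement (B) follows from Theorem~\ref{t: second main}: \emph{if a
subspace $X$ of a product of fewer than $\cc$ $F$-spaces has a homogeneous
power, then every compact subset of $X$ has finite projections, and so $X$
contains no copy of $\beta\omega$.} This extends (B) also in the presence
of $\CH$, because only a power of $X$ has to be homogeneous. When $\CH$
fails, it allows uncountably many factors. It cannot be extended to $\cc$
factors, since the group $2^\cc$ contains $\beta\omega$.

Related ideas appear in the recent work of Poliakov and Saveliev \cite{PS} on
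embeddings in the Rudin--Keisler order. They iterate limits of ultrafilters
along a ladder system, and recover the ultrafilters used in the iteration
by a distribution principle: a weak $P$-point that lies below a product
lies below one of the factors. The dichotomy behind their principle also
underlies a lemma of Kunen, of which our first main theorem is a short
consequence. For the second main theorem we run a ladder iteration inside a
complete Boolean algebra, with one ultrafilter $\uu$ at all steps of
cofinality $\omega$. We then prove a topological distribution principle: if
the resulting point is distinguished from all other points by a map into a
product, then $\uu$ can be read off in a single factor
(Lemma~\ref{l: one factor}). On the other hand, only $\cc$ ultrafilters can
be read off in this way at a given point of an $F$-space
(Theorem~\ref{t: few}), which is a variant of Frol{\'\i}k's counting
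argument. We also use Shelah's club guessing theorem, and we pass from
arbitrary powers to countable ones by an argument of Kunen
\cite{Kunen 1990}.

\section{Definitions}\label{sec: def}

This section fixes the notation and states the known results on which we
rely. As usual, $\cc=2^{\aleph_0}$.

\subsection*{Topology}

A space $X$ is \emph{homogeneous} iff any of its points can be sent to any
other by a homeomorphism of $X$. It is \emph{power homogeneous} iff $X^\mu$
is homogeneous for some cardinal $\mu\ge1$. A space is \emph{extremally
disconnected} iff disjoint open sets have disjoint closures, and it is an
\emph{$F$-space} iff disjoint cozero sets are completely separated. Every
extremally disconnected space is a zero-dimensional $F$-space, and $Y$ is
an $F$-space iff $\beta Y$ is; see \cite{GJ}. \emph{Hence, when dealing
with subspaces of products of $F$-spaces, we may and shall assume that all
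factors are compact.} Sets $A$ and $B$ are \emph{separated} iff
$A\cap\cl B=\emptyset=B\cap\cl A$.

Every separable compact extremally disconnected space $Z$ embeds in
$\beta\omega$. Indeed, a continuous map of $\beta\omega$ onto $Z$ has an
irreducible restriction to a closed set, and this restriction is a
homeomorphism by Gleason's theorem \cite{Gleason}.

\subsection*{Ultrafilters}

For a map $f$ of $\omega$ into a compact space, $\wt f$ is its continuous
extension to $\beta\omega$, and $\wt f(\uu)$ is the \emph{$\uu$-limit} of
$f$. A space is \emph{$\uu$-compact} iff every sequence in it has a
$\uu$-limit in it. We say that a property holds for \emph{$\uu$-most} $n$
iff the set of those $n$ that have it belongs to $\uu$. We write
$\vv\le_\RK\uu$ iff $\vv=\wt g(\uu)$ for some $g:\omega\to\omega$. If $g$
can be taken to be a permutation, then $\uu$ and $\vv$ are
\emph{isomorphic}.

An ultrafilter $\vv\in\omega^*$ is a \emph{weak $P$-point} iff it is not in
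the closure of a countable subset of $\omega^*\setminus\{\vv\}$. There are
$\le_\RK$-incomparable weak $P$-points in $\ZFC$; see
\cite{Kunen 1978,Simon}. The dichotomy mentioned in the introduction is the
following (\cite{PS}, Theorem~1).
\begin{enumerate}
\item[$(\ast)$] If $\vv$ is a weak $P$-point, $f:\omega\to\beta\omega$, and
$\vv=\wt f(\uu)$, then either $f(n)=\vv$ for $\uu$-most $n$, or
$f(n)\in\omega$ for $\uu$-most $n$.
\end{enumerate}
An ultrafilter $\ww\in\omega^*$ is \emph{selective} iff every nonprincipal
$\uu\le_\RK\ww$ is isomorphic to $\ww$. Under $\CH$ there are $2^\cc$
selective ultrafilters; see \cite{Blass} or \cite{CN}, \S\,9.

\subsection*{Ladder systems}

Let $\lambda$ be a regular uncountable cardinal. A \emph{ladder system} on
$\lambda$ assigns to every $\delta<\lambda$ of cofinality $\omega$ a
strictly increasing sequence $(\delta_n)_{n<\omega}$ cofinal in $\delta$.
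It \emph{guesses clubs} iff for every closed unbounded $C\subseteq\lambda$
there is $\delta$ such that $\delta_n\in C$ for all $n<\omega$. Shelah
proved in $\ZFC$ that every regular $\lambda\ge\aleph_2$ carries a ladder
system which guesses clubs (\cite{Shelah card}, Chapter~III; see also
\cite{AM}, Theorem~2.17).

\section{Ultrafilters attached to a point of an $F$-space}
\label{sec: points}

Throughout this section, $Y$ is a compact $F$-space. We prove two
restrictions on the ways in which a point of $Y$ can be approached, one for
each of the main theorems. Both rest on the following standard facts.

\begin{lm}\label{l: basic}
\leavevmode
\begin{enumerate}
\item[(i)] Separated countable subsets of $Y$ have disjoint closures.
\item[(ii)] If $d:\omega\to Y$ is one-to-one and has a discrete range, then
there are pairwise disjoint cozero sets $V_m\ni d(m)$, and $\wt d$ is an
embedding.
\item[(iii)] Every separable closed $K\subseteq Y$ is extremally
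disconnected and has at most $\cc$ clopen subsets.
\end{enumerate}
\end{lm}

\begin{proof}
(i). Let $A=\{a_n:n<\omega\}$ and $B=\{b_n:n<\omega\}$ be separated. Take a
cozero set $U_n\ni a_n$ contained in a zero set $U'_n$ that misses $B$, and
a cozero set $V_n\ni b_n$ contained in a zero set $V'_n$ that misses $A$.
Then
$$
\bigcup_n\Bigl(U_n\setminus\bigcup_{m\le n}V'_m\Bigr)
\quad\text{and}\quad
\bigcup_n\Bigl(V_n\setminus\bigcup_{m\le n}U'_m\Bigr)
$$
are disjoint cozero sets containing $A$ and $B$, respectively.

(ii). Choose the $V_m$ by recursion so that $V_m$ misses the earlier sets
and $\cl V_m$ contains no $d(k)$ with $k\ne m$. Disjoint subsets of
$\ran d$ are separated, so $\wt d$ is one-to-one by (i).

(iii). Let $D$ be countable and dense in $K$. If $U$ and $V$ are disjoint
and open in $K$, then $D\cap U$ and $D\cap V$ are separated, so
$\cl U\cap\cl V=\emptyset$ by (i). A clopen set is determined by its trace
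on $D$.
\end{proof}

Given $\uu\in\omega^*$, call a point $y\in Y$ \emph{$\uu$-blocked} iff for
every $a:\omega\to Y$ with $\wt a(\uu)=y$ we have $a(n)=y$ for $\uu$-most
$n$. The next lemma is due to Kunen \cite{Kunen 1990}. We include a proof
because we assume a little less about $\uu$.

\begin{lm}\label{l: Kunen}
Let $\uu\in\omega^*$, and let $\vv$ be a weak $P$-point with
$\vv\not\le_\RK\uu$. If $d:\omega\to Y$ is one-to-one and has a discrete
range, then the point $y:=\wt d(\vv)$ is $\uu$-blocked.
\end{lm}

\begin{proof}
Let $\wt a(\uu)=y$, and put $I:=\{n:a(n)\notin\cl\ran d\}$.

Suppose first that $I\notin\uu$. Choose $f:\omega\to\beta\omega$ with
$\wt d(f(n))=a(n)$ for all $n\notin I$. Since $\wt d$ is an embedding,
$\wt f(\uu)=\vv$. The second alternative in $(\ast)$ would give
$\vv\le_\RK\uu$. So the first one holds, and $a(n)=y$ for $\uu$-most $n$.

It remains to exclude the case $I\in\uu$. For $J\subseteq I$ let
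$$
T(J):=\{m:d(m)\in\cl a[J]\}.
$$
If $J\in\uu$ then $T(J)\in\vv$, since otherwise $a[J]$ and
$d[\omega\setminus T(J)]$ would be separated countable sets with the common
closure point $y$. Take the sets $V_m$ from Lemma~\ref{l: basic}(ii), and
let $J_0:=\{n\in I:a(n)\in\bigcup_mV_m\}$. As
$T(I\setminus J_0)=\emptyset$, we have $J_0\in\uu$. Choose
$g:\omega\to\omega$ with $a(n)\in V_{g(n)}$ for $n\in J_0$. If
$S\in\wt g(\uu)$, then $T(J_0\cap g^{-1}[S])$ belongs to $\vv$ and is
contained in $S$. Hence $\wt g(\uu)=\vv$, contrary to $\vv\not\le_\RK\uu$.
\end{proof}

The second restriction concerns limits of clopen sets. Let
$(C_n)_{n<\omega}$ be a sequence of pairwise disjoint, possibly empty,
clopen subsets of a space $K$. We say that it \emph{exhibits} an
ultrafilter $\uu\in\beta\omega$ at a point $y\in K$ iff
$$
y\in\cl\bigcup_{n\in T}C_n\quad\text{for all }T\in\uu.
$$
If $K$ is extremally disconnected, a sequence exhibits at most one
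ultrafilter at a given point.

\begin{thm}\label{t: few}
For every $y\in Y$ there are a countable set
$A(y)\subseteq Y\setminus\{y\}$ and a set $\TT(y)\subseteq\omega^*$ of
cardinality at most $\cc$ with the following property. Let $K$ be any
separable closed subspace of $Y$ containing $y$. If a sequence of pairwise
disjoint clopen subsets of $K$ covers $A(y)\cap K$ and exhibits
$\uu\in\omega^*$ at $y$, then $\uu\in\TT(y)$.
\end{thm}

\begin{proof}
If $y$ is not an accumulation point of any countable set, then it is
isolated in every separable $K$, and only principal ultrafilters can be
exhibited at $y$. In this case let $A(y)$ and $\TT(y)$ be empty.

Otherwise, fix a countable $A=A(y)\subseteq Y\setminus\{y\}$ with
$y\in\cl A$, and put $L:=\cl A$. Let $\TT(y)$ consist of all nonprincipal
ultrafilters exhibited at $y$ by sequences of pairwise disjoint clopen
subsets of $L$. By Lemma~\ref{l: basic}(iii),
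$|\TT(y)|\le\cc^{\aleph_0}=\cc$.

Let $K$, a sequence $(C_n)_{n<\omega}$, and $\uu$ be as in the statement.
We claim that
\begin{equation}\label{e: trace}
y\in\cl\bigcup_{n\in T}(C_n\cap L)\quad\text{for all }T\in\uu.
\end{equation}
Take a countable dense $B\subseteq K$. The countable sets $B\setminus L$
and $A\setminus K$ are separated. By Lemma~\ref{l: basic}(i), the point $y$
is outside the closure of one of them.

If $y\notin\cl(B\setminus L)$, then some open neighborhood $O$ of $y$ in
$K$ satisfies $O\cap B\subseteq L$. Hence $O\subseteq L$, and
\eqref{e: trace} follows at once.

If $y\notin\cl(A\setminus K)$, then $y\in\cl(A\cap K)$. Let $T\in\uu$.
Since $K$ is extremally disconnected, $y\notin\cl\bigcup_{n\notin T}C_n$.
But the $C_n$ cover $A\cap K$, so $y$ is in the closure of
$A\cap\bigcup_{n\in T}C_n$. This gives \eqref{e: trace} again.

The sets $C_n\cap L$ are clopen in the closed subspace $K\cap L$ of the
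compact zero-dimensional space $L$. So they are the traces on $K\cap L$ of
clopen sets $C'_n\subseteq L$. After replacing $C'_n$ with
$C'_n\setminus\bigcup_{m<n}C'_m$, which does not change the traces, we may
assume that the $C'_n$ are pairwise disjoint. By \eqref{e: trace}, they
exhibit $\uu$ at $y$, and thus $\uu\in\TT(y)$.
\end{proof}

\begin{remark}
No bound on the weight of $Y$ is assumed in Theorem~\ref{t: few}, so there
may be many more than $\cc$ subspaces $K$. The covering condition is what
allows us to handle all of them inside the single separable space $L$.
\end{remark}

\section{Finite products}\label{sec: finite}

Here we prove (A) in $\ZFC$. Instead of looking for a point all of whose
coordinates are blocked, we take a point with as many blocked coordinates
as possible and use homogeneity to block one more.

\begin{thm}[The First Main Theorem]\label{t: first main}
Let $\uu\in\omega^*$, and let $\vv$ be a weak $P$-point with
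$\vv\not\le_\RK\uu$. If $X$ is a homogeneous subspace of a finite product
of $F$-spaces, then every subspace of $X$ that is both $\uu$-compact and
$\vv$-compact is finite.
\end{thm}

\begin{proof}
Let $X\subseteq\prod_{j<l}Y_j$, where $l<\omega$ and the $Y_j$ are compact
$F$-spaces. For $x\in X$ let $J(x)$ be the set of those $j<l$ for which
$\pr_j(x)$ is $\uu$-blocked in $Y_j$. Fix $x\in X$ with $|J(x)|$ maximal.

Assume that $S\subseteq X$ is infinite, $\uu$-compact, and $\vv$-compact.
Take a one-to-one sequence $a:\omega\to S$. It has a $\uu$-limit in $S$.
After moving $S$ and $a$ by a homeomorphism of $X$, we may assume that this
limit is $x$. Since $J(x)$ is finite, there is $I\in\uu$ such that
$$
\pr_j(a(n))=\pr_j(x)\quad\text{for all }n\in I\text{ and }j\in J(x).
$$
The set $a[I]$ is infinite, so $\pr_k[a[I]]$ is infinite for some $k<l$,
and clearly $k\notin J(x)$. Every infinite subset of a Hausdorff space has
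an infinite discrete subset. We can therefore choose $n_m\in I$, for
$m<\omega$, so that the sequence $m\mapsto\pr_k(a(n_m))$ is one-to-one and
has a discrete range.

Let $x'\in S$ be the $\vv$-limit of the sequence $m\mapsto a(n_m)$. It has
the same coordinates as $x$ on $J(x)$, and its $k$th coordinate is
$\uu$-blocked by Lemma~\ref{l: Kunen}. Thus
$J(x')\supseteq J(x)\cup\{k\}$, which contradicts the choice of $x$.
\end{proof}

\begin{cor}\label{c: finite}
All compact subsets of a homogeneous subspace of a finite product of
$F$-spaces are finite. In particular, {\rm(A)} is a theorem of $\ZFC$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t: first main} to two $\le_\RK$-incomparable weak
$P$-points.
\end{proof}

\begin{remark}
With countably many factors, the same step can be repeated $\omega$ times.
However, the successive points lie in different copies of $S$ and need not
have an accumulation point in $X$. So (B) requires another argument.
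\end{remark}

\section{Products of fewer than $\cc$ factors}\label{sec: infinite}

Given a point $x$ of a product, we shall find a point of $\beta\omega$ that
no embedding sends to $x$. It will be constructed in a closed subspace of
$\beta\omega$ by iterating limits along a ladder system.

Fix a regular cardinal $\lambda$ with $\aleph_2\le\lambda\le\cc$ and a
ladder system on $\lambda$ that guesses clubs. (The case $\cc=\aleph_1$ is
treated separately in the proof of Theorem~\ref{t: local}.) Let $\BB$ be
the complete Boolean algebra of regular open subsets of the Cantor cube
$2^\lambda$. For $\alpha<\lambda$, let $\BB_\alpha$ be the complete
subalgebra of those sets which depend only on the coordinates below
$\alpha$. By the countable chain condition, each member of $\BB$ depends on
countably many coordinates. Hence
$$
\BB=\bigcup_{\alpha<\lambda}\BB_\alpha .
$$
Put $E_\xi:=\{t\in2^\lambda:t(\xi)=1\}$. The sets $E_\xi$ with
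$\xi\ge\alpha$ are independent over $\BB_\alpha$: every nonzero member of
$\BB_\alpha$ meets every finite intersection of such sets and their
complements in which no index is repeated.

Let $Z$ be the Stone space of $\BB$, so the points of $Z$ are the
ultrafilters on $\BB$. It is compact and extremally disconnected. It is
also separable. Indeed, $2^\lambda$ has a countable dense set because
$\lambda\le\cc$, and we obtain a dense subset of $Z$ by extending, for each
point of that set, the family of its regular open neighborhoods to an
ultrafilter. Consequently, $Z$ embeds in $\beta\omega$.

Now let $\uu\in\omega^*$. By recursion on $\alpha<\lambda$ we choose an
increasing sequence of ultrafilters $p_\alpha$ on $\BB_\alpha$, together
with points $z_\alpha\in Z$, as follows:
\begin{enumerate}
\item[(i)] $p_0$ is the only ultrafilter on $\BB_0$;
\item[(ii)] $p_{\alpha+1}$ contains $p_\alpha$ and the complement of
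$E_\alpha$;
\item[(iii)] if $\delta$ has cofinality $\omega$, then
$p_\delta:=q_\delta\cap\BB_\delta$, where
$$
q_\delta:=\bigl\{b\in\BB:b\in z_{\delta_n}\text{ for $\uu$-most }n\bigr\}
$$
is the $\uu$-limit in $Z$ of the sequence $(z_{\delta_n})_{n<\omega}$;
\item[(iv)] if $\delta$ has uncountable cofinality, then $p_\delta$ is any
ultrafilter on $\BB_\delta$ containing $\bigcup_{\alpha<\delta}p_\alpha$;
\item[(v)] once $p_\alpha$ is chosen, $z_\alpha$ is any ultrafilter on
$\BB$ containing $p_\alpha\cup\{E_\xi:\alpha\le\xi<\lambda\}$.
\end{enumerate}
Steps (ii) and (v) are possible by independence. In (iii) we have
$p_\alpha\subseteq p_\delta$ for every $\alpha<\delta$, because
$p_\alpha\subseteq z_{\delta_n}$ for all but finitely many $n$. Therefore
$$
p_\uu:=\bigcup_{\alpha<\lambda}p_\alpha
$$
is a point of $Z$.

\begin{remark}
Clause (iii) resembles the limit step in \cite{PS}, Section~5. The
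difference is that we follow the limit $q_\delta$ only on $\BB_\delta$ and
leave it at the next coordinate. The sequence
$(z_\alpha)_{\alpha<\lambda}$ converges to $p_\uu$; for long convergent
sequences in extremally disconnected spaces, cf.~\cite{BSV}.
\end{remark}

\begin{lm}\label{l: construction}
Let $\alpha,\delta<\lambda$, where $\delta$ has cofinality $\omega$. Then
$$
z_\alpha\cap\BB_\alpha=p_\uu\cap\BB_\alpha,\qquad
q_\delta\cap\BB_\delta=p_\uu\cap\BB_\delta,\qquad
q_\delta\ne p_\uu .
$$
\end{lm}

\begin{proof}
Both sides of the first equality are $p_\alpha$, and both sides of the
second are $p_\delta$. By (v), $E_\delta$ belongs to every $z_{\delta_n}$,
and hence to $q_\delta$. By (ii), it does not belong to $p_\uu$.
\end{proof}

The next lemma is our counterpart of the distribution principle of
\cite{PS} (Theorem~2 there).

\begin{lm}\label{l: one factor}
Let $\kappa<\lambda$. For each $j<\kappa$, let $f_j$ be a continuous map of
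$Z$ to a zero-dimensional space $K_j$, let $y_j:=f_j(p_\uu)$, and let
$A_j\subseteq K_j\setminus\{y_j\}$ be countable. Assume that
$$
\bigcap_{j<\kappa}f_j^{-1}(y_j)=\{p_\uu\}.
$$
Then for some $j<\kappa$ there is a sequence of pairwise disjoint clopen
subsets of $K_j$ which covers $A_j$ and exhibits $\uu$ at $y_j$.
\end{lm}

\begin{proof}
For a clopen $O\subseteq K_j$, let $f_j^*O$ be the member of $\BB$ that
corresponds to the clopen set $f_j^{-1}[O]$. Thus, for $z\in Z$, we have
$f_j^*O\in z$ iff $f_j(z)\in O$.

For each $j<\kappa$ choose clopen neighborhoods $P_{j,n}$ of $y_j$, for
$n<\omega$, whose intersection misses $A_j$. Choose also clopen
neighborhoods $O_{j,\alpha}$ of $y_j$, for $\alpha<\lambda$, such that
$$
f_j(z_\alpha)\notin O_{j,\alpha}
\quad\text{whenever}\quad f_j(z_\alpha)\ne y_j .
$$
Since $\lambda$ is regular, uncountable, and greater than $\kappa$, there
is a closed unbounded $C\subseteq\lambda$ such that, for every
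$\gamma\in C$,
\begin{equation}\label{e: closure}
f_j^*P_{j,n}\in\BB_\gamma\quad\text{and}\quad
f_j^*O_{j,\alpha}\in\BB_\gamma
\qquad\text{for all }j<\kappa,\ n<\omega,\ \alpha<\gamma .
\end{equation}
Take $\delta$ with $\delta_n\in C$ for all $n<\omega$.

By Lemma~\ref{l: construction}, $q_\delta\ne p_\uu$. So there is $j<\kappa$
with $f_j(q_\delta)\ne y_j$. We fix this $j$. Since $f_j(q_\delta)$ is the
$\uu$-limit of the points $f_j(z_{\delta_n})$, the set
$$
R:=\{n:f_j(z_{\delta_n})\ne y_j\}
$$
belongs to $\uu$. Put $N_0:=K_j$ and, for $n<\omega$,
$$
N_{n+1}:=N_n\cap P_{j,n}\cap O_{j,\delta_n},\qquad
C_n:=N_n\setminus N_{n+1}.
$$
The sets $C_n$ are clopen and pairwise disjoint. They cover $A_j$, because
$\bigcap_nN_n$ misses $A_j$.

By \eqref{e: closure} with $\gamma=\delta_n$, we have
$f_j^*N_n\in\BB_{\delta_n}$. Moreover, $f_j^*N_n\in p_\uu$, since
$y_j\in N_n$. Lemma~\ref{l: construction} now gives
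$f_j^*N_n\in z_{\delta_n}$, that is, $f_j(z_{\delta_n})\in N_n$. If
$n\in R$, then also $f_j(z_{\delta_n})\notin O_{j,\delta_n}$. Hence
\begin{equation}\label{e: annulus}
f_j^*C_n\in z_{\delta_n}\quad\text{for all }n\in R.
\end{equation}

Let $T\in\uu$, and let $b:=\bigvee_{n\in T}f_j^*C_n$. All the elements
$f_j^*C_n$ lie in the complete subalgebra $\BB_\delta$, so
$b\in\BB_\delta$. By \eqref{e: annulus}, $b\in z_{\delta_n}$ for all
$n\in T\cap R$, and thus $b\in q_\delta$. Applying
Lemma~\ref{l: construction} once more, we obtain $b\in p_\uu$.

Finally, let $O$ be any clopen neighborhood of $y_j$. Then $f_j^*O$ belongs
to $p_\uu$ and so meets $b$. Therefore it meets $f_j^*C_n$ for some
$n\in T$, whence $O\cap C_n\ne\emptyset$. This shows that
$y_j\in\cl\bigcup_{n\in T}C_n$.
\end{proof}

Together with Theorem~\ref{t: few}, this yields a statement about a single
point, in which homogeneity plays no part.

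\begin{thm}\label{t: local}
Let $Y$ be a product of fewer than $\cc$ $F$-spaces, and let $x\in Y$. Then
there is $\ww\in\beta\omega$ such that no continuous map
$e:\beta\omega\to Y$ satisfies $e^{-1}(x)=\{\ww\}$. In particular, no
embedding of $\beta\omega$ in $Y$ sends $\ww$ to $x$.
\end{thm}

\begin{proof}
Let $Y=\prod_{j<\kappa}Y_j$, where $\kappa<\cc$ and the $Y_j$ are compact
$F$-spaces. Write $x_j:=\pr_j(x)$ and, for a map $e$ into $Y$,
$e_j:=\pr_j\circ e$. Take the sets $A(x_j)$ and $\TT(x_j)$ given by
Theorem~\ref{t: few}, and put
$$
\TT:=\bigcup_{j<\kappa}\TT(x_j).
$$
Then $|\TT|\le\cc$. We distinguish two cases.

Suppose that $\cc\ge\aleph_2$. Let $\lambda:=\max(\kappa^+,\aleph_2)$, so
$\lambda$ is regular and $\kappa<\lambda\le\cc$. Regard the corresponding
space $Z$ as a subspace of $\beta\omega$. Since $|\omega^*|=2^\cc$, we can
choose $\uu\in\omega^*\setminus\TT$. Let $\ww:=p_\uu$, and assume that $e$
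is continuous and $e^{-1}(x)=\{\ww\}$. Each $K_j:=e_j[Z]$ is a separable
closed subspace of $Y_j$, and so is zero-dimensional by
Lemma~\ref{l: basic}(iii). Apply Lemma~\ref{l: one factor} to the
restrictions of the $e_j$ to $Z$ and to the sets $A_j:=A(x_j)\cap K_j$. For
some $j$ we get a sequence of pairwise disjoint clopen subsets of $K_j$
which covers $A(x_j)\cap K_j$ and exhibits $\uu$ at $x_j$. By
Theorem~\ref{t: few}, $\uu\in\TT(x_j)$, a contradiction.

Suppose that $\cc=\aleph_1$, so $\kappa\le\omega$. In this case selective
ultrafilters are available. There are $2^\cc$ of them and each isomorphism
class has at most $\cc$ members, so we can choose a selective $\ww$ that is
not isomorphic to any member of $\TT$. Assume that $e$ is continuous and
$e^{-1}(x)=\{\ww\}$, and let $B_j:=\{m\in\omega:e_j(m)=x_j\}$. If all the
$B_j$ belonged to $\ww$, some infinite set would be almost contained in
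each of them, and $e$ would send every nonprincipal ultrafilter containing
this set to $x$. Hence $B:=\omega\setminus B_j\in\ww$ for some $j$.

The space $K:=e_j[\beta\omega]$ is separable and compact, hence
zero-dimensional by Lemma~\ref{l: basic}(iii). So we can cover the
countable set $(A(x_j)\cap K)\cup e_j[B]$ by pairwise disjoint clopen sets
$C_n\subseteq K\setminus\{x_j\}$, for $n<\omega$. Choose
$g:\omega\to\omega$ with $e_j(m)\in C_{g(m)}$ for all $m\in B$. Since $x_j$
is the $\ww$-limit of the points $e_j(m)$, the sequence $(C_n)_{n<\omega}$
exhibits $\wt g(\ww)$ at $x_j$. This ultrafilter is nonprincipal, because
the $C_n$ are closed and omit $x_j$. It therefore belongs to $\TT$ by
Theorem~\ref{t: few}, and it is isomorphic to $\ww$ by selectivity. This
contradicts the choice of $\ww$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}[The Second Main Theorem]\label{t: second main}
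Let $\kappa<\cc$, let $Y_j$ be an $F$-space for each $j<\kappa$, and let
$X$ be a power homogeneous subspace of $Y:=\prod_{j<\kappa}Y_j$. Then
\begin{enumerate}
\item[(i)] $\pr_j[S]$ is finite for every compact $S\subseteq X$ and every
$j<\kappa$;
\item[(ii)] $X$ contains no copy of $\beta\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). As before, we assume that the $Y_j$ are compact. Products of
homogeneous spaces are homogeneous, so $X^\mu$ is homogeneous for some
infinite $\mu$. Suppose that $S\subseteq X$ is compact and $\pr_j[S]$ is
infinite. Choose $s:\omega\to S$ such that $\pr_j\circ s$ is one-to-one and
has a discrete range, and take pairwise disjoint cozero sets
$V_n\subseteq Y_j$ with $\pr_j(s(n))\in V_n$.

Fix $x\in X$. The space $Y^\omega$ is a product of fewer than $\cc$
$F$-spaces. Let $\ww\in\beta\omega$ be given by Theorem~\ref{t: local} for
the point $(x,x,\ldots)$ of $Y^\omega$. We shall obtain a contradiction by
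constructing an embedding of $\beta\omega$ in $X^\omega$ which sends $\ww$
to this point.

Let $\bar x\in X^\mu$ be the point with all coordinates equal to $x$.
Define a continuous $k:\beta\omega\to X^\mu$ by letting $k(\uu)$ have
$\wt s(\uu)\in S$ as its $0$th coordinate and $x$ as all the others. Take a
homeomorphism $h$ of $X^\mu$ with $h(k(\ww))=\bar x$, and put
$$
U_n:=h\bigl[\{t\in X^\mu:\pr_j(t(0))\in V_n\}\bigr].
$$
Then $U_n$ is an open neighborhood of $h(k(n))$. For every
$T\subseteq\omega$, the sets $\bigcup_{n\in T}V_n$ and
$\bigcup_{n\notin T}V_n$ are disjoint cozero sets in the $F$-space $Y_j$.
It follows that
\begin{equation}\label{e: apart}
\cl\bigcup_{n\in T}U_n\ \cap\ \cl\bigcup_{n\notin T}U_n=\emptyset .
\end{equation}

For each $n$ there is a finite $I_n\subseteq\mu$ such that $U_n$ contains
every point that agrees with $h(k(n))$ on $I_n$. Let $I\subseteq\mu$ be a
countably infinite set containing all the $I_n$. Let
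$\rho:X^\mu\to X^\mu$ be the map that keeps the coordinates in $I$ and
replaces the others with $x$, and put $e:=\rho\circ h\circ k$. Then $e$ is
continuous, $e(\ww)=\bar x$, and $e(n)\in U_n$ for all $n<\omega$. By
\eqref{e: apart}, $e$ is one-to-one. Its values are equal to $x$ outside
$I$, so its composition with the projection onto $X^I$ is still one-to-one.
Identifying $I$ with $\omega$, we get the embedding we were looking for.

(ii). By (i), every compact subset of $X$ lies in a product of $\kappa$
finite spaces. So its weight is at most $\max(\kappa,\aleph_0)<\cc$, while
$\beta\omega$ has weight $\cc$.
\end{proof}

\begin{cor}\label{c: countable}
All compact subsets of a power homogeneous subspace of a countable product
of $F$-spaces are metrizable. In particular, {\rm(B)} is a theorem of
$\ZFC$.
\end{cor}

\begin{proof}
By Theorem~\ref{t: second main}(i), such a subset lies in a countable
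product of finite spaces.
\end{proof}

\begin{cor}\label{c: exact}
The least cardinal $\kappa$ for which some product of $\kappa$ $F$-spaces
has a homogeneous subspace containing a copy of $\beta\omega$ is $\cc$. The
same holds with extremally disconnected spaces in place of $F$-spaces.
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{t: second main}(ii). On the other hand,
$2^\cc$ is a homogeneous product of $\cc$ discrete spaces, and it contains
every zero-dimensional space of weight $\cc$.
\end{proof}

\begin{remark}
Theorem~\ref{t: local} remains true if we add an arbitrary factor $W$ and a
coordinate $w\in W$ such that $\{w\}$ is the intersection of $\nu<\cc$ open
sets. Indeed, let $\ww$ be given by the theorem for the point $(x,\bar0)$
of $Y\times2^\nu$, and suppose that a continuous $e:\beta\omega\to Y\times
W$ has $e^{-1}(x,w)=\{\ww\}$. Inside the preimage of each of the $\nu$ open
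sets choose a clopen neighborhood of $\ww$. Replace the $W$-coordinate of
$e$ with the characteristic functions of the complements of these
neighborhoods. The new map goes to $Y\times2^\nu$, and its fiber over
$(x,\bar0)$ is $\{\ww\}$, which is impossible. Consequently, if $W$ has
weight less than $\cc$, then no homogeneous subspace of $Y\times W$
contains a copy of $\beta\omega$.
\end{remark}

\section{Concluding remarks}\label{sec: conclusion}

Corollary~\ref{c: exact} determines how many $F$-space factors are needed
to place $\beta\omega$ in a homogeneous subspace, and the answer is the
same in every model of $\ZFC$. Two neighboring questions are not settled by
our proofs.

First, Theorem~\ref{t: first main} uses compactness only along two fixed
ultrafilters, whereas in Theorem~\ref{t: local} the ultrafilter $\ww$
depends on the point $x$. We do not know whether $\ZFC$ provides a single
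$\uu\in\omega^*$ such that every $\uu$-compact subset of a homogeneous
subspace of a countable product of $F$-spaces has finite projections.

Second, Lemma~\ref{l: one factor} holds for arbitrary zero-dimensional
factors, but Lemma~\ref{l: Kunen} and Theorem~\ref{t: few} apply
Lemma~\ref{l: basic}(i) to countable sets that need not be discrete. Our
arguments therefore do not cover the $\beta\omega$-spaces considered in
\cite{GS}, where only discrete countable sets are under control. A bound
like that of Theorem~\ref{t: few} for such spaces would be the natural next
step.

\end{document}
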